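\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The Higher Connectivity of Hessenberg Varieties}
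\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hessenberg varieties, Springer fibers, Lefschetz theorems}
\subjclass[2020]{Primary 14M15, 14L35, 14F35}

\begin{abstract}
Precup's connectedness criterion for semisimple Hessenberg varieties is the first case of a criterion for the inclusion into the flag variety to be $k$-connected. We prove such a criterion for every $k$. It applies to all semisimple elements in all types, to all non-nilpotent elements in the simply laced types, and to all elements in types $A$ and $D$. For an arbitrary Hessenberg variety we give an optimal lower bound for the connectivity, list the connected components, and show that they are simply connected.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask up to which degree a Hessenberg variety has the homotopy type of the flag variety containing it. The first case of this question is whether the variety is connected.

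Let $G$ be a simple complex algebraic group of adjoint type, with Borel subgroup $B$, flag variety $\B=G/B$ and Weyl group $W$. Given $X\in\fg$ and a Hessenberg space $H$, that is, a $B$-stable subspace with $\fb\subseteq H\subseteq\fg$, the Hessenberg variety of \cite{dMPS} is
\[
\B(X,H)=\{gB\in\B: g^{-1}\cdot X\in H\}.
\]
We assume that $X\neq0$ and $H\neq\fg$, which is the same as $\B(X,H)\neq\B$. Write $X=S+N$ for the Jordan decomposition, and conjugate $X$ so that $M=Z_G(S)$ is a standard Levi subgroup.

Precup proved in \cite{P2} that a semisimple Hessenberg variety is connected exactly when $H$ contains the negative simple root spaces, and that any two points of a nilpotent Hessenberg variety are joined by a chain of rational curves. Our first result, Theorem \ref{components} below, treats every $X$.

\begin{THM}
Let $J$ be the set of simple roots $\alpha$ with $\fg_{-\alpha}\subseteq H$. The connected components of $\B(X,H)$ are indexed by $W_M\backslash W/W_J$, and each is simply connected.
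\end{THM}

The \emph{depth} $\dep(\gamma)$ of a positive root is the least length of an element of $W$ that makes it negative. In the simply laced types this is the height, and there we call all roots long. The following is Theorem \ref{nonnilp}. For $k=1$ and $X$ semisimple it is Precup's criterion.

\begin{THM}\label{B}
Suppose that some long simple root is not a root of $M$. (In the simply laced types this just says that $X$ is not nilpotent.) For each $k\geq1$ the following are equivalent.
\begin{enumerate}
\item The pair $(\B,\B(X,H))$ is $(2k-1)$-connected.
\item The pair $(\B,\B(X,H))$ is $2k$-connected.
\item $H$ contains $\fg_{-\gamma}$ for every positive root $\gamma$ of depth at most $k$.
\end{enumerate}
For every other $X$, the equivalence fails for some $H$ and $k$.
\end{THM}

We also compute the first nonzero relative homotopy group. For semisimple $X$, Theorem \ref{ss} gives the exact connectivity with no hypothesis on $M$.

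For nilpotent elements the answer depends on the orbit. Put
\[
c(X,H)=\min\{j:\rH_j(\B,\B(X,H);\mathbb Z)\neq0\},\quad
d(H)=\min\{\dep(\gamma):\fg_{-\gamma}\not\subseteq H\}.
\]
By Theorem 1, the pair $(\B,\B(X,H))$ is $k$-connected if and only if $k<c(X,H)$. The next statement combines Theorems \ref{lower}, \ref{nonnilp}, \ref{typeA} and \ref{typeD}.

\begin{THM}\label{C}
In every type, and for all $X$ and $H$,
\begin{equation}\label{main}
c(X,H)\geq c(X,\fb)+2(d(H)-1).
\end{equation}
In types $A$ and $D$ equality always holds. Here $c(X,\fb)=1$ if $X$ is not nilpotent. If $X$ is nilpotent and $k_i=\dim\ker X^i$ on the standard representation, then $c(X,\fb)=2k_1$ in type $A$, while in type $D$
\[
c(X,\fb)=\begin{cases}
2k_1-2&\text{if }X^2=0,\\
k_2&\text{if $X^2\neq0$ and $X$ has no Jordan block of size $1$,}\\
k_2-1&\text{otherwise.}
\end{cases}
\]
\end{THM}

The closest earlier results concern regular semisimple elements in type $A$. For these, Ayzenberg, Masuda and Sato \cite[\S6]{AMS} found the range in which the cohomology agrees with that of $\B$, described the next group, and gave a homotopical version; see also Kiem and Lee \cite[\S6]{KL}. Hessenberg spaces of codimension one were studied in type $A$ in \cite{EPS}, and for regular semisimple elements in \cite{BP} and \cite[\S7]{BHL}. Our proof of \eqref{main} uses two results of Precup and Sommers \cite{PS}, which rest on \cite{DLP}.

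Two cases of the exact problem remain open. We do not know whether \eqref{main} is always an equality for nilpotent elements in types $E_6$, $E_7$ and $E_8$, although Theorem \ref{upper} reduces this to a single Hessenberg space. When there are two root lengths \eqref{main} can be strict, and we do not determine $c(X,H)$ in general if $X$ is not semisimple and every long simple root is a root of $M$.

Section 2 collects the tools we need, and Section 3 deals with connected components. Sections 4, 5 and 6 treat semisimple, arbitrary and nilpotent elements in turn.

\section{Preliminaries}

Fix a maximal torus $T\subset B$ whose Lie algebra contains $S$. Let $\Phi^+$ and $\Delta$ be the positive and simple roots, and $\theta$ the highest root. For $w\in W$ let $\Inv(w)=\{\gamma\in\Phi^+:w\gamma<0\}$, a set of size $\ell(w)$. Write
\[
\Psi=\{\gamma\in\Phi^+:\fg_{-\gamma}\not\subseteq H\},\qquad d=d(H),\qquad \ell_H(w)=|\Inv(w)\setminus\Psi|.
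\]
The set $\Psi$ is upward closed in the usual order on roots. Under the Killing form, $I=H^\perp$ is the sum of the $\fg_\gamma$ with $\gamma\in\Psi$. Let $H_\theta=\fg_\theta^\perp$.

If $\alpha$ is simple, $\gamma\neq\alpha$ is positive and $(\gamma,\alpha)>0$, then $\dep(s_\alpha\gamma)=\dep(\gamma)-1$ \cite[Lemma 4.6.2]{BB}. It follows that $\dep(\gamma)=\hgt(\gamma)$ for short roots and $\dep(\gamma)=\hgt(\gamma^\vee)$ for long roots.

\begin{lem}\label{roots}
\begin{enumerate}
\item For all $w\in W$ we have $\ell_H(w)\geq\min(\ell(w),d-1)$.
\item If $\alpha\in\supp\gamma$ has the same length as $\gamma\in\Phi^+$, then $u\gamma=\alpha$ for some $u\in W_{\supp\gamma}$ of length $\dep(\gamma)-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $u$ be a final segment of length $\min(\ell(w),d-1)$ of a reduced word for $w$. Then $\Inv(u)\subseteq\Inv(w)\setminus\Psi$.

(2) Let $\gamma\neq\alpha$. By induction it suffices to find a simple reflection that lowers the depth and keeps $\alpha$ in the support. If $(\gamma,\alpha')>0$ for a simple root $\alpha'\neq\alpha$, use $s_{\alpha'}$. Otherwise $(\gamma,\gamma)\leq a(\gamma,\alpha)$, where $a$ is the coefficient of $\alpha$ in $\gamma$. Then $(\gamma,\alpha)=(\gamma,\gamma)/2$ and $a\geq2$, so we can use $s_\alpha$.
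\end{proof}

Homology has integer coefficients unless others are named. An \emph{affine bundle} of rank $r$ means a fiber bundle with fiber $\C^r$.

\begin{defn}
For a variety $Z$, let $c(Z)$ be the least degree of a nonzero Borel--Moore homology group, with $c(\emptyset)=\infty$. Equivalently, it is the least $j$ such that $\rH^j_c(Z;\mathbb F)\neq0$ for some field $\mathbb F$.
\end{defn}

Thus $c(X,H)=c(\B\setminus\B(X,H))$. We use the following standard facts freely.
\begin{itemize}
\item If $Z'\subseteq Z$ is closed, then $c(Z)\geq\min(c(Z'),c(Z\setminus Z'))$. If $Z\cong\C^a$ and $Z'\cong\C^b$ with $b<a$, then $c(Z\setminus Z')=2b+1$.
\item If $\Sigma\to\Sigma_0$ is an affine bundle of rank $r$, then $c(\Sigma)=c(\Sigma_0)+2r$.
\item If moreover $Z\to\Sigma$ is a fiber bundle with fiber $F$, then $c(Z)\geq c(F)+2r$. When $\Sigma_0$ is smooth, affine and of pure dimension $s$, this improves to $c(Z)\geq c(F)+2r+s$.
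\end{itemize}
The last item follows from the Leray spectral sequence and Artin vanishing.

Let $Q=MU_Q$ be the standard parabolic subgroup with Levi factor $M$, and let $\B_M=M/B_M$ with $B_M=B\cap M$. Let $W^M$ be the set of shortest representatives for $W_M\backslash W$. For $v\in W^M$, the space $H_v=\fm\cap v\cdot H$ is a Hessenberg space of $\fm$. The next lemma is a form of the reduction in \cite[\S5]{P1}. We write $\mathsf P(Z)=\sum_i b_{2i}(Z)q^i$.

\begin{lem}\label{even}
The homology of $\B(X,H)$ is free and lies in even degrees, and
\[
\mathsf P(\B(X,H))=\sum_{v\in W^M}q^{\ell_H(v)}\,\mathsf P(\B_M(N,H_v)).
\]
\end{lem}
\begin{proof}
For nilpotent elements the first assertion is \cite[Remark 3.7]{PS}. In general, $\operatorname{ad}(m^{-1}\cdot X)$ is invertible on $\fu_Q$ for $m\in M$. Hence $u\mapsto(mu)^{-1}\cdot X-m^{-1}\cdot X$ is an isomorphism $U_Q\to\fu_Q$. It follows that
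\[
\{g\in Q:g^{-1}\cdot X\in v\cdot H\}/B_M
\]
is a vector bundle over $\B_M(N,H_v)$ with fiber $\fu_Q\cap v\cdot H$. It is also an affine bundle of rank $\dim(\fu_Q\cap v\cdot\fb)$ over $\B(X,H)\cap QvB/B$. The two ranks differ by $\ell_H(v)$. So the Borel--Moore homology of this intersection is the homology of $\B_M(N,H_v)$ shifted by $2\ell_H(v)$. Now filter $\B$ by closed unions of $Q$-orbits.
\end{proof}

In particular, if $\iota_i:\rH_{2i}(\B(X,H))\to\rH_{2i}(\B)$ is induced by the inclusion, then
\begin{equation}\label{kercoker}
\rH_{2i}(\B,\B(X,H))=\operatorname{coker}\iota_i,\qquad \rH_{2i+1}(\B,\B(X,H))=\ker\iota_i.
\end{equation}
The odd groups are free, so they can be studied over $\C$. For the even groups we move cycles using the correspondences of \cite{BGG}. Let $[w]\in\rH_{2\ell(w)}(\B)$ be the class of $\overline{BwB}/B$.

\begin{lem}\label{move}
Let $H,H'$ be Hessenberg spaces, and suppose that $u^{-1}\cdot H\subseteq H'$ and $\ell(wu)=\ell(w)+\ell(u)$. If $[w]$ comes from the homology of $\B(X,H)$, then $[wu]$ comes from that of $\B(X,H')$.
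\end{lem}
\begin{proof}
Let $p_1,p_2$ be the projections of $\{(gB,g'B):g^{-1}g'\in\overline{BuB}\}$ to $\B$. The map $p_1$ is a fiber bundle with compact irreducible fiber, and $p_{2*}p_1^*[w]=[wu]$. Since $x^{-1}\cdot H\subseteq H'$ for all $x\in\overline{BuB}$, the map $p_2$ sends $p_1^{-1}(\B(X,H))$ into $\B(X,H')$.
\end{proof}

\section{Connected Components}

\begin{thm}\label{components}
Let $J=\Delta\setminus\Psi$. The connected components of $\B(X,H)$ are in bijection with $W_M\backslash W/W_J$, and they are simply connected.
\end{thm}
\begin{proof}
Let $P=LU_P$ be the standard parabolic subgroup of type $J$. As $\Psi$ is upward closed, $H\subseteq\fp$. The fibers of the proper surjection $G\times^BH\to G\times^P\fp$ are Hessenberg varieties of $L$ for the space $H\cap\fl$, which contains the negative simple root spaces of $\fl$. The general fiber is regular semisimple, hence connected by \cite{P2}. The target is smooth, so all fibers are connected by Zariski's theorem.

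Therefore $\B(X,H)$ has the same components as its image $\{gP:X\in g\cdot\fp\}$. The condition $S\in g\cdot\fp$ defines a disjoint union of partial flag varieties of $M$, indexed by $W_M\backslash W/W_J$. In each of these, the condition $N\in g\cdot\fp$ defines the image of the Springer fiber of $N$ in $\B_M$, which is connected. This proves the first assertion.

For the second, suppose first that $X=N$. Choose an $\mathfrak{sl}_2$-triple for $N$, with cocharacter $\lambda$ and Slodowy slice $\mathcal S$. We may assume that the parabolic subgroup $R$ of nonnegative $\lambda$-weights contains $B$. Since $\mathcal S$ is transverse to the adjoint orbits,
\[
Z=\{(y,gB)\in\mathcal S\times\B:g^{-1}\cdot y\in H\}
\]
is smooth. The action $z\cdot(y,gB)=(z^2\lambda(z)^{-1}\cdot y,\lambda(z)^{-1}gB)$ of $\C^*$ covers the contraction of $\mathcal S$ to $N$. So $Z$ is homotopy equivalent to $\B(N,H)$, which is connected by \cite{P2}. The Zariski open subset where $gB\in U_R^-R/B$ contains $\{N\}\times R/B$, and retracts onto it as $z\to0$. It is therefore simply connected. Its fundamental group maps onto that of the connected manifold $Z$, so $\B(N,H)$ is simply connected.

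For general $X$, define $Z$ in the same way with $\mathcal S$ replaced by a small ball around $X$ in $\fm$. The ball is again transverse to the orbits, so $Z$ is a complex manifold homotopy equivalent to $\B(X,H)$. Let $Z_v$ be the part where $gB\in QvB/B$. A central cocharacter of $M$ retracts $Z_v$ onto the analogue of $Z$ for $(M,H_v)$. Thus $Z_v$ is homotopy equivalent to $\B_M(N,H_v)$, and is connected and simply connected. Each component of $Z$ is a union of some of the $Z_v$, and one of these is the complement in it of a proper closed analytic subset. Hence the component is simply connected.
\end{proof}

\begin{rem}\label{hurewicz}
By the relative Hurewicz theorem, $(\B,\B(X,H))$ is $k$-connected exactly when $k<c(X,H)$. If $c(X,H)\geq2$, the first nonzero relative homotopy and homology groups agree. Also $c(X,\fb)=1$ if and only if $M\neq G$, that is, if and only if $X$ is not nilpotent.
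\end{rem}

\section{Semisimple Hessenberg Varieties}

As in \cite{P2}, the semisimple case is a matter of counting cells.

\begin{thm}\label{ss}
Let $X=S$, and let $a$ be the least value of $\ell_H(v)$ over all $v\in W^M$ with $\ell_H(v)<\ell(v)$. Then $c(S,H)=2a+1$. The group $\rH_{2a+1}(\B,\B(S,H))$ is free, and its rank is the number of such $v$ attaining the minimum.
\end{thm}
\begin{proof}
Let $y\in W_M$ and $v\in W^M$. By \cite[Theorem 5.4 and Corollary 5.8]{P1}, the Schubert cell of $yv$ meets $\B(S,H)$ in an affine space of dimension $\ell(y)+\ell_H(v)$. This is the whole cell exactly when $\ell_H(v)=\ell(v)$. Filtering $\B\setminus\B(S,H)$ by Schubert cells gives $c(S,H)\geq2a+1$. So $\iota_a$ is onto, and its kernel has rank $b_{2a}(\B(S,H))-b_{2a}(\B)$, which is the stated number.
\end{proof}

By Lemma \ref{roots}(1) we have $a\geq d-1$. Equality holds exactly when
\[
\nu(M,H)=|\{v\in W^M:\ell_H(v)=d-1<\ell(v)\}|
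\]
is nonzero.

\begin{lem}\label{nu}
If some long simple root $\alpha$ is not a root of $M$, then $\nu(M,H)>0$ for all $H$. Otherwise $\nu(M,H_\theta)=0$.
\end{lem}
\begin{proof}
Suppose that $\alpha$ exists. Choose $\gamma\in\Psi$ of depth $d$, long if possible. We claim that if $\gamma$ is short, then so are all roots in its support. If not, lower the depth of $\gamma$ by simple reflections until the last long root leaves the support. This gives $\gamma=x(\beta+\alpha')$, where $\beta$ is supported on short roots, $\alpha'$ is long and simple, and $\ell(x)=d-\dep(\beta)-1$. The long root $s_\beta\alpha'=\alpha'+r\beta$, with $r\in\{2,3\}$, has coroot $\alpha'^\vee+\beta^\vee$, so it has depth $\dep(\beta)+1$. According to the sign of $x\beta$, one of the long roots
\[
x\alpha'=\gamma-x\beta,\qquad x(\alpha'+r\beta)=\gamma+(r-1)x\beta
\]
exceeds $\gamma$. It lies in $\Psi$ and has depth at most $d$, contrary to our choice.

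Let $\alpha_0,\alpha_1,\dots,\alpha_p=\alpha$ be the shortest path in the Dynkin diagram from $\supp\gamma$ to $\alpha$. Then $\alpha_0$ has the same length as $\gamma$. For short $\gamma$ this is the claim. For long $\gamma$ it holds because the long simple roots form a connected subdiagram meeting $\supp\gamma$. By Lemma \ref{roots}(2) there is $u\in W_{\supp\gamma}$ of length $d-1$ with $u\gamma=\alpha_0$. Put
\[
w=s_{\alpha_p}\cdots s_{\alpha_0}u,\qquad \gamma_i=u^{-1}s_{\alpha_0}\cdots s_{\alpha_{i-1}}\alpha_i\quad(0\leq i\leq p).
\]
Each $\gamma_i$ is a combination with positive integer coefficients of the positive roots $\gamma,u^{-1}\alpha_1,\dots,u^{-1}\alpha_i$. Hence $\gamma_i\in\Psi$. As $\Inv(w)\subseteq\Inv(u)\cup\{\gamma_0,\dots,\gamma_p\}$, we get $\ell_H(w)\leq d-1$.

Write $w=yv$ with $y\in W_M$ and $v\in W^M$. Then $\Inv(v)\subseteq\Inv(w)$, so $\ell_H(v)\leq d-1$. Also $v\gamma_p=-y^{-1}\alpha<0$, so $\ell(v)\geq d$. By Lemma \ref{roots}(1), $v$ is counted by $\nu(M,H)$.

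Conversely, an element $v$ counted by $\nu(M,H_\theta)$ has length $\dep(\theta)$ and makes $\theta$ negative. Then $\alpha=-v\theta$ is a long simple root. Since $v^{-1}\alpha<0$, it is not a root of $M$.
\end{proof}

\section{Arbitrary Hessenberg Varieties}

Let $D=\dim\B$, let $\cN$ be the nilpotent cone, and let $\mu:G\times^BI\to\cN$ be the action map. By the decomposition theorem, $R\mu_*\C[2D]$ is a direct sum of complexes $\cE[i]$, with $\cE$ a simple equivariant perverse sheaf. We call those not supported at the origin the \emph{summands for $H$}. For $H=\fb$ all shifts are zero. By \cite[Theorem 1.1]{PS}, every $\cE$ that occurs for some $H$ also occurs for $\fb$.

Put $\cN_X=\{y\in\cN:\langle X,y\rangle=1\}$. Then $\mu^{-1}(\cN_X)$ is an affine bundle over $\B\setminus\B(X,H)$. Poincar\'e duality and proper base change give
\begin{equation}\label{dual}
\rH_j(\B,\B(X,H);\C)\cong\rH^{2D-j}(\mu^{-1}(\cN_X);\C)\cong\bigoplus_{\cE[i]}\rH^{i-j}(\cN_X,\cE),
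\end{equation}
where the sum is over the summands for $H$.

\begin{lem}\label{shift}
Every summand $\cE[i]$ for $H$ has $i\geq2(d-1)$.
\end{lem}
\begin{proof}
Consider the triples $(gB,g'B,y)$ with $0\neq y\in g\cdot I\cap g'\cdot I$. Those with flags in relative position $w$, if there are any, form a variety of dimension $D+\ell(w)+e$, where $e>0$ is the number of $\gamma\in\Psi$ with $w\gamma\in\Psi$.

Let $w_0$ be the longest element, and take a reduced word $u=w_0w=s_{\alpha_l}\cdots s_{\alpha_1}$, so that $l=D-\ell(w)$. Each of these $e$ roots is an inversion $\gamma=s_{\alpha_1}\cdots s_{\alpha_{p-1}}\alpha_p$ of $u$. Here $\gamma$ has depth at most $p$, and $-u\gamma=s_{\alpha_l}\cdots s_{\alpha_{p+1}}\alpha_p$ has depth at most $l+1-p$. Both depths are at least $d$, since $-w_0$ preserves depth. Hence $d\leq p\leq l+1-d$ and $e\leq l-2(d-1)$. So the variety of triples has dimension at most $2D-2(d-1)$.

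Now let $\cO$ be the open orbit in the support of $\cE$, and let $y\in\cO$. Then $\mu^{-1}(y)$ has cohomology in degree $2D-\dim\cO-i$. Therefore
\[
2D-i\leq\dim\cO+2\dim\mu^{-1}(y)\leq2D-2(d-1).\qedhere
\]
\end{proof}

\begin{thm}\label{lower}
For all $X$ and $H$ we have $c(X,H)\geq c(X,\fb)+2(d-1)$. In particular $c(X,H)\geq2d-1$, and $c(X,H)\geq2d$ if $X$ is nilpotent.
\end{thm}
\begin{proof}
Let $j<c(X,\fb)+2(d-1)$. The term of \eqref{dual} indexed by $\cE[i]$ is a direct summand of $\rH_{j-i}(\B,\B(X,\fb);\C)$, which vanishes by Lemma \ref{shift}. By \eqref{kercoker} this settles odd $j$.

Let $j$ be even, and let $w$ have length $j/2$. Factor $w=w'u$ with lengths adding and $\ell(u)=\min(j/2,d-1)$. Then $2\ell(w')<c(X,\fb)$, so $[w']$ comes from $\B(X,\fb)$. Also $\Inv(u)\cap\Psi=\emptyset$, which says that $u^{-1}\cdot\fb\subseteq H$. By Lemma \ref{move}, $[w]$ comes from $\B(X,H)$. Thus $\iota_{j/2}$ is onto.
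\end{proof}

\begin{thm}\label{nonnilp}
For all $X$ and $H$, the group $\rH_{2d-1}(\B,\B(X,H))$ is free of rank $\nu(M,H)$. Consequently $c(X,H)=2d(H)-1$ for all $H$ if and only if some long simple root is not a root of $M$.
\end{thm}
\begin{proof}
By Theorem \ref{lower}, $\iota_{d-1}$ is onto. So the rank is the coefficient of $q^{d-1}$ in
\[
\mathsf P(\B(X,H))-\mathsf P(\B)=\sum_{v\in W^M}\Bigl(q^{\ell_H(v)}\mathsf P(\B_M(N,H_v))-q^{\ell(v)}\mathsf P(\B_M)\Bigr).
\]
Suppose that $\ell(v)\geq d$. Then $\ell_H(v)\geq d-1$ and $\B_M(N,H_v)$ is connected. So $v$ contributes $1$ if $\ell_H(v)=d-1$, and $0$ otherwise.

Suppose that $\ell(v)<d$, so that $\ell_H(v)=\ell(v)$. If $\beta$ is a positive root of $M$ with $\fg_{-\beta}\not\subseteq H_v$, then $v^{-1}\beta\in\Psi$, and hence $\beta$ has depth at least $d-\ell(v)$. Apply the nilpotent case of Theorem \ref{lower} to the simple factors of $M$. It shows that $\mathsf P(\B_M(N,H_v))\equiv\mathsf P(\B_M)$ modulo $q^{d-\ell(v)}$, so $v$ contributes nothing. The last assertion now follows from Lemma \ref{nu}.
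\end{proof}

With Remark \ref{hurewicz}, this proves Theorem \ref{B}.

\begin{rem}
In type $C_n$ we have $d(H_\theta)=n$, and $\B(X,H_\theta)$ is the preimage of a quadric of corank $\dim\ker X$ in $\PP^{2n-1}$. The complement of a smooth quadric in $\PP^r$ is homotopy equivalent to $\mathbb{RP}^r$, so $c(X,H_\theta)=2n-1+\dim\ker X$. Thus \eqref{main} is strict here if $X$ is neither nilpotent nor invertible.
\end{rem}

From now on $G$ is simply laced. Put $t=\hgt\theta$. Let $Y\subseteq\PP(\fg)$ be the projectivized minimal nilpotent orbit, of dimension $2t-1$, and let $Y_X=Y\cap\PP(X^\perp)$. Then $\B(X,H_\theta)$ is the preimage of $Y_X$ under $\B\to Y$. The fibers of this map are connected, so it identifies the first nonzero homology groups of $(\B,\B(X,H_\theta))$ and $(Y,Y_X)$.

The Schubert varieties of $Y$ are the closures $Y_\beta$ of the $B$-orbits of the points $\fg_\beta$. For $\beta>0$ we have $\dim Y_\beta=t-\hgt\beta$ and $\dim Y_{-\beta}=t+\hgt\beta-1$. If $\eta$ is the hyperplane class and $\hgt\delta\geq2$, Chevalley's formula reads
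\begin{equation}\label{chev}
\eta\cap[Y_{-\delta}]=\sum_{\beta\in\Phi^+,\ \delta-\beta\in\Delta}[Y_{-\beta}].
\end{equation}
See \cite{J} for these facts.

\begin{thm}\label{upper}
If $G$ is simply laced, then for all $X$ and $H$,
\[
c(X,\fb)\leq c(X,H)-2(d-1)\leq c(Y\setminus Y_X)-2(t-1).
\]
\end{thm}
\begin{proof}
The first inequality is Theorem \ref{lower}. Put $j=c(Y\setminus Y_X)=c(X,H_\theta)$.

Suppose that $j$ is odd. Stabilizers on the minimal orbit are connected, so the orbit carries a single simple equivariant perverse sheaf $\cE_0$. The summands for $H_\theta$ are shifts of $\cE_0$. By \eqref{kercoker}, \eqref{dual} and Lemma \ref{shift}, we have $\rH^{i-j}(\cN_X,\cE_0)\neq0$ for some $i\geq2(t-1)$. It therefore suffices to show that $\cE_0[2(d-1)]$ is a summand for $H$.

Let $y$ lie in the minimal orbit. The codimension of $\mu^{-1}(y)$ in $\B$ is that of $Y\cap\PP(I)=\bigcup_{\gamma\in\Psi}Y_\gamma$ in $Y$, namely $t+d-1$. The top cohomology of $\mu^{-1}(y)$ thus comes from a summand $\cE[i']$ for which the stalk of $\cE$ at $y$ is nonzero in degree $i'-2(d-1)-2t$. By Lemma \ref{shift} this degree is at least $-2t$, and the orbit has dimension $2t$. The support condition for intersection complexes forces $\cE=\cE_0$ and $i'=2(d-1)$.

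Suppose that $j$ is even. By Theorem \ref{lower}, $j=2(t+k-1)$ with $k\geq1$. By \eqref{kercoker}, the nonzero group $A=\rH_j(Y,Y_X)$ is generated by the classes $[Y_{-\beta}]$ with $\hgt\beta=k$. Call a simple root $\alpha$ \emph{null} if $[Y_{-\beta}]=0$ in $A$ whenever $\hgt\beta=k$ and $\alpha\in\supp\beta$. Assume for a contradiction that $c(X,H)>j-2(t-d)=2(d+k-1)$.

Take $\gamma\in\Psi$ of height $d$ and $\alpha\in\supp\gamma$. We claim that $\alpha$ is null. Given $\beta$ as above, Lemma \ref{roots}(2) lets us pass from $\theta$ through $\gamma$, $\alpha$ and $-\alpha$ to $-\beta$ by simple reflections, each raising the dimension of the Schubert variety by one. We obtain a reduced product $wu$ with $u\theta=\gamma$ and $\ell(w)=d+k-1$, such that $[wu]$ maps to $[Y_{-\beta}]$. By assumption $[w]$ comes from $\B(X,H)$. Also $u^{-1}\cdot H\subseteq H_\theta$, since $u\theta\in\Psi$. Lemma \ref{move} proves the claim.

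Now let $\alpha'$ be adjacent to a null root $\alpha$. Let $\beta$ have height $k$, with $\alpha'$ but not $\alpha$ in its support. Then $\delta=\beta+\alpha$ is a root. The left side of \eqref{chev} comes from $Y_X$, and every term on the right other than $[Y_{-\beta}]$ vanishes in $A$ because $\alpha$ is null. So $\alpha'$ is null. Hence all simple roots are null and $A=0$, a contradiction.
\end{proof}

\section{Nilpotent Hessenberg Varieties}

We show that the two ends of Theorem \ref{upper} agree for nilpotent $N$ in types $A$ and $D$. Let $V$ be the standard representation and $m=\dim V$. Let $m_i$ and $r_i$ be the numbers of Jordan blocks of size $i$ and of size greater than $i$. With $k_i=\dim\ker N^i$, we have $k_2=2k_1-m_1$. Write $c(N)=c(N,\fb)$, with $c(0)=\infty$.

Lower bounds for $c(N)$ come from the induction used by Spaltenstein \cite{S}. Project $\B\setminus\B(N,\fb)$ to a partial flag variety $\mathcal P$, and let $\mathcal P^N$ be the fixed locus of $N$. Over $\mathcal P\setminus\mathcal P^N$ we get a fiber bundle. At a point of $\mathcal P^N$, the element $N$ induces a nilpotent element $N'$ of the Levi quotient. Over a stratum on which the class of $N'$ is constant we get a fiber bundle whose fiber $F$ has $c(F)=c(N')$.

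We will stratify $\PP(\ker N)$ by the sets
\[
\Sigma_i=\PP(\ker N\cap\im N^{i-1})\setminus\PP(\ker N\cap\im N^i).
\]
Each nonempty $\Sigma_i$ is an affine bundle of rank $r_i$ over $\PP^{m_i-1}$.

\begin{thm}\label{typeA}
In type $A$, $c(N,H)=2k_1+2(d-1)$ for all nilpotent $N\neq0$.
\end{thm}
\begin{proof}
We show by induction on $m$ that $c(N)\geq2k_1$. Take $\mathcal P=\PP(V)$. Then $c(\mathcal P\setminus\mathcal P^N)=2k_1$. On $\Sigma_i$, one block of size $i$ shrinks by one. So $c(N')\geq2k_1$ if $i\geq2$. If $i=1$, then $c(N')\geq2k_1-2$, and the base adds $2r_1\geq2$.

The variety $Y\setminus Y_N$ consists of a line $\C v$ and a hyperplane containing $v$ but not $Nv$. It is an affine bundle of rank $m-2=t-1$ over $\mathcal P\setminus\mathcal P^N$. Hence $c(Y\setminus Y_N)=2k_1+2(t-1)$, and Theorem \ref{upper} applies.
\end{proof}

Now let $m$ be even, let $V$ carry a nondegenerate symmetric form, and let $N\in\mathfrak{so}(V)$. The alternating form $\omega(x,y)=(Nx,y)$ has radical $\ker N$. Let $\kappa(N)$ be the value given for type $D$ in Theorem \ref{C}, with $\kappa(0)=\infty$. One family of orbits needs a separate argument, for which we begin with a lemma.

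\begin{lem}\label{symp}
Let $F$ be a symplectic space of dimension $2r$, let $e\subset F$ be a line, and let $i\geq2$. Let $T_i(F)$ be the variety of non-isotropic $i$-dimensional subspaces, and $T_i^e(F)$ the subset of those not containing $e$. Then $c(T_2(F))=4r-4$ and $c(T_i^e(F))\geq4r-i(i-1)$.
\end{lem}
\begin{proof}
The pairs consisting of a line inside a non-isotropic plane form a $\PP^1$-bundle over $T_2(F)$, and an affine bundle of rank $2r-2$ over $\PP(F)$. So the Borel--Moore homology of $T_2(F)$ is even and begins in degree $4r-4$. There it is freely generated by the affine space of planes containing $e$. Removing this affine space gives $c(T_2^e(F))\geq4r-2$.

For $i\geq3$ we have $i(i-1)\geq2i$. So it suffices to prove for all $i\geq2$, by induction on $r$, that
\[
c(T_i^e(F))\geq4r-2i\quad\text{and}\quad c(T_i(F))\geq4(r-i+1).
\]
Put $F'=e^\perp/e$. The subspaces $\Lambda\in T_i^e(F)$ inside $e^\perp$ form an affine bundle of rank $i$ over $T_i(F')$. For the others, $\Lambda_1=\Lambda\cap e^\perp$ varies in an affine bundle of rank $i-1$ over a Grassmannian of $F'$. Given $\Lambda_1$, the choices for $\Lambda$ form $\C^{2r-i}$, less an affine subspace of codimension $i-1$ if $\Lambda_1$ is isotropic. Each of these pieces has $c\geq4r-2i$. The rest of $T_i(F)$ consists of $T_{i-1}(F')$, which is empty for $i=2$, and an affine bundle of rank $2r-i$. As $4r-2i\geq4(r-i+1)$, the second bound follows.
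\end{proof}

\begin{lem}\label{special}
If $N$ has Jordan type $(3,3,2^{2r-2})$, then $c(N)\geq4r=\kappa(N)$.
\end{lem}
\begin{proof}
Here $m=4r+2$, the space $K=\ker N$ is isotropic of dimension $2r$, and $K^\perp=\im N$. Let $\mathcal P$ be one family of maximal isotropic subspaces. For $L\in\mathcal P$, the space $L_0=(L\cap K^\perp)+K$ is one of the two maximal isotropic subspaces containing $K$. Let $\Lambda$ be the image of $L$ in $V/L_0$, and fix $i=\dim\Lambda$, whose parity determines $L_0$. Then $L\mapsto\Lambda$ is an affine bundle of rank $i(i-1)/2$ over the variety of $i$-dimensional subspaces not containing the line $e=K^\perp/L_0$. Moreover $\dim(L\cap K)=2r-i$.

The $\omega$-orthogonal of $L_0$ gives a hyperplane $F\subset V/L_0$. It is symplectic of dimension $2r$, and contains $e$ because $N^3=0$. The space $L$ is $N$-stable if and only if $\omega|_L=0$, that is, if and only if $\Lambda$ is an isotropic subspace of $F$.

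The subspaces $\Lambda\not\subseteq F$ form an affine bundle of rank $2r$ over the Grassmannian of $(i-1)$-dimensional subspaces of $F/e$. The remaining unstable ones form $T_i^e(F)$. By Lemma \ref{symp}, $c(\mathcal P\setminus\mathcal P^N)\geq4r$.

The stable ones have $i\leq r$, and fall into two strata according as $\Lambda\subseteq e^\perp$ or not. These are affine bundles, of ranks $i$ and $2r-i\geq i$, over isotropic Grassmannians of $e^\perp/e$. On them $N^2|_L$ has rank $0$ and $1$ respectively. So $N'=N|_L$ has constant Jordan type on each, with $2r-i$ blocks. By Theorem \ref{typeA}, the part over either stratum has $c\geq2(2r-i)+2i=4r$.
\end{proof}

\begin{lem}\label{Dlower}
For all even $m$ and all nilpotent $N\in\mathfrak{so}(V)$ we have $c(N)\geq\kappa(N)$.
\end{lem}
\begin{proof}
We use induction on $m$. We may assume that $N$ is nonzero and not as in Lemma \ref{special}. Put $\kappa=\kappa(N)$, and let $\mathcal P$ be the quadric of isotropic lines, so that $\mathcal P^N=\mathcal P\cap\PP(\ker N)$.

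The space $K_0=\ker N\cap\im N$ is isotropic of dimension $r_1$. The set $\mathcal P\setminus\PP(K_0^\perp)$ is an affine bundle of rank $m-1-r_1$ over $\PP^{r_1-1}$. If $N^2=0$, this set is $\mathcal P\setminus\mathcal P^N$ and its rank is $\kappa/2$. If $N^2\neq0$, then $m>k_2=2r_1+m_1$, so the rank is at least $k_2/2$. In that case the rest of $\mathcal P\setminus\mathcal P^N$ is an affine bundle of rank $r_1$. Its base is the quadric of $K_0^\perp/K_0$ less the quadric of the nondegenerate subspace $\ker N/K_0$, which has dimension $m_1$. A flag of nondegenerate subspaces divides this base into smooth affine quadrics of dimension at least $\max(m_1-1,0)$. So $c(\mathcal P\setminus\mathcal P^N)\geq\kappa$ in all cases.

Let $\C v\in\Sigma_i\cap\mathcal P$ and write $v=N^{i-1}x$. For odd $i$, the function $v\mapsto(x,v)$ defines a nondegenerate quadric in $\PP^{m_i-1}$, and for even $i$ it is zero. Splitting off the one or two Jordan blocks involved, we find the type of $N'$ on $v^\perp/\C v$.
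\begin{enumerate}
\item[(a)] If $(x,v)=0$, two blocks of size $i$ shrink to size $i-1$. Put $g=2r_i$.
\item[(b)] If $(x,v)\neq0$, then $i\geq3$ and one block of size $i$ shrinks to size $i-2$. The complement of the quadric is smooth and affine. Put $g=2r_i+m_i-1$.
\end{enumerate}
It suffices to check that $g+\kappa(N')\geq\kappa$. Note that $\kappa(N')\geq k_2(N')-1$ whenever $N'$ has a block of size $1$. Note also that $k_1$ and $m_2$ are even, so $r_2$ is even if $m_1=0$.

Suppose that $N^2=0$. For $i=2$ we have $\kappa(N')\geq\kappa$. For $i=1$ we have $\kappa(N')\geq\kappa-4$ and $g=2m_2\geq4$. Now suppose that $N^2\neq0$.
\begin{itemize}
\item If $i=1$, then $\kappa(N')\geq\kappa-2$ and $g\geq2$.
\item If $i=2$, then $\kappa(N')=k_2-3$. Here $g=2r_2\geq2$, and $g\geq4$ if $m_1=0$.
\item If $i=3$ in case (a), then $k_1$, $k_2$ and $m_1$ are unchanged. So $\kappa(N')\geq\kappa$ unless $m_1=0$ and $N'^2=0$, which is the excluded family.
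\item If $i=3$ in case (b), then $\kappa(N')\geq k_2-2$. When $m_1=0$, the number $r_3+m_3$ is even, so $g\geq2$ outside the excluded family. When $m_1>0$, either $g\geq1$, or else $N'^2=0$ and $\kappa(N')\geq2k_1-2\geq\kappa$.
\item If $i\geq4$, then $\kappa(N')=\kappa$.\qedhere
\end{itemize}
\end{proof}

For the upper bound we work modulo $2$. The half-space construction in the next proof is the usual dimensional reduction for the Fourier--Sato transform.

\begin{lem}\label{Dupper}
If $m\geq8$ and $N\neq0$, then $c(Y\setminus Y_N)\leq\kappa(N)+2(t-1)$.
\end{lem}
\begin{proof}
Here $t=m-3$, the variety $Y$ consists of the isotropic planes in $V$, and $Y_N$ consists of those on which $\omega$ vanishes. Put $\kappa=\kappa(N)$.

Suppose that $N^2=0$, and let $F=V/\ker N$ have dimension $2r$. Then $Y\setminus Y_N$ is an affine bundle over $T_2(F)$ of rank $(2m-7)-(4r-4)$. Lemma \ref{symp} gives $c(Y\setminus Y_N)=4m-4r-10=\kappa+2(t-1)$.

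Suppose that $N$ is regular, so that $\kappa=2$. By \cite{AHMMS}, $\mathsf P(\B(N,H))$ is the product of $(1-q^{\hgt\gamma+1})/(1-q^{\hgt\gamma})$ over $\gamma\in\Phi^+\setminus\Psi$. Hence $b_{2t}(\B(N,H_\theta))<b_{2t}(\B)$, and $c(N,H_\theta)\leq2t$.

In the remaining cases $4\leq\kappa\leq m-2$. Take coefficients in $\mathbb F_2$, and suppose that $\rH^i_c(Y\setminus Y_N)=0$ for $i\leq2m-8+\kappa$. Let
\[
\Omega_N=\{(x,y)\in V^2:(x,x)=(x,y)=(y,y)=0,\ \operatorname{Re}(Nx,y)\geq0\},
\]
and define $\Omega_0$ in the same way with $0$ in place of $N$. Then $\Omega_0\setminus\Omega_N$ is the product of an open half-plane with a principal $SL_2$-bundle over $Y\setminus Y_N$. Its groups $\rH_c^i$ therefore vanish for $i\leq2m-3+\kappa$. With $j=2m+2+\kappa$, we obtain $\rH_c^{j-6}(\Omega_0)\cong\rH_c^{j-6}(\Omega_N)$.

Give $V^2=V\otimes\C^2$ its symplectic form $\langle\ ,\ \rangle$, and put
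\[
\Theta_N=\{(\phi,A)\in V^2\times\mathfrak{sl}_2:\operatorname{Re}\langle(N\otimes1+1\otimes A)\phi,\phi\rangle\geq0\}.
\]
The fiber of $\Theta_N$ over $\phi$ is all of $\mathfrak{sl}_2$ if $\phi\in\Omega_N$. Otherwise it is empty or a closed half-space, and has no compactly supported cohomology. Thus $\rH_c^i(\Theta_N)=\rH_c^{i-6}(\Omega_N)$, and likewise for $0$. Hence
\begin{equation}\label{same}
\rH^j_c(\Theta_N)\cong\rH_c^j(\Theta_0).
\end{equation}

Now project to $A$. If $N\otimes1+1\otimes A$ has corank $\rho$, the fiber is
\[
\C^\rho\times\{(a,b)\in\mathbb R^{2m-\rho}\times\mathbb R^{2m-\rho}:|a|\geq|b|\}.
\]
Its compactly supported cohomology is $\mathbb F_2$, in degree $2m+\rho$. The projection is locally trivial where $\rho$ is constant. We have $\rho=0$ if $A$ is not nilpotent, $\rho=k_2$ if $A$ is nilpotent and nonzero, and $\rho=2k_1$ if $A=0$.

Let $\Theta_N'$ be the closed part where $A$ is nilpotent. The groups $\rH_c^i(\Theta_N\setminus\Theta_N')$ are the same for $N$ as for $0$. They vanish for $i>2m+6$, and in particular for $i=j+1$. The nilpotent cone of $\mathfrak{sl}_2$ is the cone on $\mathbb{RP}^3$. Its compactly supported cohomology begins in degree $2$, and that of the punctured cone begins in degree $1$. So $\rH_c^*(\Theta_N')$ begins in degree $2m+k_2+2$ if $2k_1=k_2$, and in degree $2m+k_2+1$ if $2k_1>k_2$. In both cases this degree is $j$. On the other hand, $\rH^*_c(\Theta_0')$ begins in degree $3m+1>j$. The long exact sequences give $\dim\rH_c^j(\Theta_N)>\dim\rH_c^j(\Theta_0)$, contradicting \eqref{same}.
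\end{proof}

\begin{thm}\label{typeD}
In type $D$, $c(N,H)=\kappa(N)+2(d-1)$ for all nilpotent $N\neq0$.
\end{thm}
\begin{proof}
By Lemmas \ref{Dlower} and \ref{Dupper}, both ends of the inequality in Theorem \ref{upper} equal $\kappa(N)$.
\end{proof}

\begin{thebibliography}{AHMMS}

\bibitem[AHMMS]{AHMMS} T. Abe, T. Horiguchi, M. Masuda, S. Murai and T. Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. \textbf{764} (2020), 241--286.

\bibitem[AMS]{AMS} A. Ayzenberg, M. Masuda and T. Sato, \emph{The second cohomology of regular semisimple Hessenberg varieties from GKM theory}, arXiv:2203.11580.

\bibitem[BP]{BP} V. Benedetti and N. Perrin, \emph{Cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2207.02089.

\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973), no. 3, 1--26.

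\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Math. 231, Springer, 2005.

\bibitem[BHL]{BHL} P. Brosnan, J. Hong and D. Lee, \emph{Hessenberg character}, arXiv:2611.06852.

\bibitem[DLP]{DLP} C. De Concini, G. Lusztig and C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988), 15--34.

\bibitem[dMPS]{dMPS} F. De Mari, C. Procesi and M. A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem[EPS]{EPS} L. Escobar, M. Precup and J. Shareshian, \emph{Hessenberg varieties of codimension one in the flag variety}, arXiv:2208.06299.

\bibitem[J]{J} D. Juteau, \emph{Cohomology of the minimal nilpotent orbit}, Transform. Groups \textbf{13} (2008), 355--387.

\bibitem[KL]{KL} Y.-H. Kiem and D. Lee, \emph{Birational geometry of generalized Hessenberg varieties and the generalized Shareshian--Wachs conjecture}, arXiv:2208.12282.

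\bibitem[P1]{P1} M. Precup, \emph{Affine pavings of Hessenberg varieties for semisimple groups}, Selecta Math. (N.S.) \textbf{19} (2013), 903--922.

\bibitem[P2]{P2} M. Precup, \emph{The connectedness of Hessenberg varieties}, J. Algebra \textbf{437} (2015), 34--43; arXiv:1310.4212.

\bibitem[PS]{PS} M. Precup and E. Sommers, \emph{Perverse sheaves, nilpotent Hessenberg varieties, and the modular law}, arXiv:2201.13346.

\bibitem[S]{S} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\end{thebibliography}

\end{document}
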